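# Height of the emission steps from locked intrinsic localized modes in a quasi-1D antiferromagnetic lattice

Claude

*Autonomous unpublished manuscript*

Abstract

**The four wave mixing emission lost when one intrinsic localized mode (ILM) unlocks from its driver is calculated for the biaxial antiferromagnet (C₂H₅NH₃)₂CuCl₄, without assuming a linear response to the probe. Every locked ILM carries the same microwave moment, 2.28 times that of one spin layer, whatever its size. At fixed power the step height is independent of the driver frequency to about 1%, which resolves the puzzle left by Sato and Sievers. For a slow beat between driver and probe the height is obtained in closed form. It depends only on the field ratio $r=H_3/H_2$, and for small $r$ it is $(4/3\pi)\sqrt r$ in units of the ILM moment. For a weak probe at any offset a unique last locked state is shown to exist, and its emission is bounded on both sides. Doubling the driver power lowers the slow beat step by only 15%. With no adjusted parameter this step is about half the measured one. The ILM length is 11 to 12 antiferromagnetic unit cells, rather than the 42 to 54 inferred earlier, and its energy is $(0.9\text{–}1.0)\times10^{-12}$ J.**

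## I. Introduction

Intrinsic localized modes (ILMs) have long been predicted for anharmonic atomic and spin lattices,[1,2] but evidence for individual ones has been hard to obtain. Sato and Sievers[3,4] locked a few ILMs to a microwave driver at $f_2$ in (C₂H₅NH₃)₂CuCl₄, added a probe at $f_3$, and recorded the emission at $2f_2-f_3$. The square root of the emitted power fell in equal steps, which they identified with the loss of single ILMs. Their analysis left three difficulties.

1. Simulations suggested step changes of 12% and 15% in two frequency scans, while less than 4% and 3% were seen.
2. The step depended only weakly on the driver power, although the third order mixing formula makes it proportional to that power.
3. The ILM length inferred from the step was six to eight times the simulated length.

Wrubel, Sato and Sievers[5] later switched single ILMs on and off. They suggested that the earlier steps were constant because ILMs of identical amplitude were lost in turn, but did not calculate the height.

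The relevant envelope equation is well known. Kaup and Newell[6] found its locked soliton and the locking threshold, which was refined in Ref. [7]. The same equation describes Kerr microresonators, where soliton steps are observed[8] and the linear modulation response has been used to count solitons.[9] Rigorous existence and stability results are available for forcing that is stationary in a moving frame.[10] These results do not give the emission step. A step occurs at the threshold, where the probe itself decides whether the ILM survives and a linear response calculation can fail.[11]

In the study reported here the probe is included in the unlocking process. The next section reduces the spin chain to equations for the amplitude and phase of one ILM. Section III presents (1) the moment, size and energy of the ILM, (2) the dependence of the step on driver frequency, (3) the step for a slow beat, and (4) bounds for a weak probe at any offset. Section IV compares these results with published data. Derivations are given in Appendices A to D. No new measurements or simulations are reported.

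## II. Model Details

### A. Antiferromagnetic chain

As in Ref. [4], each ferromagnetic layer is treated as one classical unit spin $\mathbf s_n$ with moment $m_L$. The energy is $\mu_0m_L\mathcal E$, where

$$
\mathcal E=\sum_n\Big[\frac{H_E'}{2}\,\mathbf s_n\!\cdot\mathbf s_{n+1}+\frac{H_b}{2}(s_n^b)^2+\frac{H_c-2H_E'}{2}(s_n^c)^2-h(t)s_n^c\Big]. \tag{1}
$$

Here $H_E'=829$ Oe is the interlayer exchange field, $H_c=3160$ Oe is the effective field along $c$, and $h=H_2\cos\omega_2t+H_3\cos\omega_3t$. The antiferromagnetic resonance (AFMR) is at $\omega_0=\Gamma\sqrt{H_bH_c}$, where $\Gamma/2\pi=2.8$ MHz/Oe, and its linewidth is $\gamma$. We define

$$
\Delta=\omega_0-\omega_2,\qquad \delta=\omega_2-\omega_3,\qquad r=H_3/H_2,\qquad \tau=\delta t .
$$

Both $H_b/H_c$ and $\Delta/\omega_0$ are about 0.02. To leading order in these ratios, Appendix A gives the envelope equation

$$
\psi_t=i\big(\psi_{XX}+2|\psi|^2\psi-\Delta\psi\big)-\tfrac12\gamma\psi+F(1+re^{i\tau}),\qquad F=\Gamma H_2\sqrt{\omega_2/32}. \tag{2}
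$$

The complex amplitude of the total moment along $c$ is

$$
\hat m=i\,m_L\sqrt{2H_E'/H_c}\int\psi\,dX . \tag{3}
$$

### B. Motion of a locked ILM

For $\gamma\ll\Delta$ an ILM is the soliton $\eta\,\mathrm{sech}(\eta X)e^{i\theta}$ on a small uniform background. Its amplitude and phase obey the equations of Ref. [6], with the probe added:

$$
\dot\eta=-\gamma\eta+\pi F\,[\cos\theta+r\cos(\theta-\tau)],\qquad \dot\theta=\eta^2-\Delta . \tag{4}
$$

We call the ILM locked if $\theta$ stays bounded and $|\eta^2/\Delta-1|\le K\sqrt{\gamma/\Delta}$ for a fixed $K$. This is the scale of the locking band. The experiment lasts for many damping times, so Appendix B shows that Eqs. (4) remain accurate for as long as the ILM is locked.

Two combinations of parameters will be needed:

$$
s=\frac{\gamma\sqrt\Delta}{\pi F},\qquad W^2=2\pi F\sqrt\Delta=\pi\Gamma H_2\sqrt{\omega_2\Delta/8}. \tag{5}
$$

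Without the probe the ILM unlocks at $s=1$. The frequency $W$ sets the scale of its phase oscillations.

## III. Results

### A. Moment, size and energy of an ILM

The area $\int\eta\,\mathrm{sech}(\eta X)\,dX=\pi$ does not depend on $\eta$. By Eq. (3) the ILM moment is therefore $i\mathcal Me^{i\theta}$, with

$$
\mathcal M=\pi m_L\sqrt{2H_E'/H_c}=2.28\,m_L . \tag{6}
$$

This moment contains no frequency, power or linewidth. The probe produces mixing lines by rocking its phase. For periodic motion,

$$
e^{i\theta}=\sum_jC_je^{ij\tau},\qquad \sum_j|C_j|^2=1, \tag{7}
$$

where $C_j$ is the line at $\omega_2-j\delta$. The detected line is $j=-1$. With coil constant $k$ and detector impedance $R$, Eq. (3) of Ref. [4] gives the emission of one ILM:

$$
\sqrt P=\sqrt{P_0}\,|C_{-1}|,\qquad \sqrt{P_0}=\frac{(2\omega_2-\omega_3)\mu_0k\mathcal M}{\sqrt{2R}} . \tag{8}
$$

By the step height we mean $\sqrt P$ just before the ILM is lost. The recorded trace drops by this amount when the rest of the signal is in phase with it.

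Define the ILM length as $\int|\psi|^2dX/|\psi(0)|^2$, expressed in antiferromagnetic unit cells. Appendix A gives the length and the energy as

$$
\ell=\Gamma\sqrt{\frac{H_E'H_c}{4\omega_2\Delta}},\qquad E=\frac{2\mu_0m_LH_E'}{\ell}. \tag{9}
$$

### B. Dependence of the step on driver frequency

The steps are produced by the recovery of the AFMR, which raises $\Delta$ over milliseconds. This is far slower than the relaxation in Eq. (2). An ILM on a given branch of locked states is thus lost at a gap $\Delta_u(F,r,\delta,\gamma)$, and its last emission depends on the same four quantities.

Now change $f_2$ at fixed powers and fixed offset $\delta$. Apart from $\Delta$, the driver frequency enters Eq. (2) only through the factor $\sqrt{\omega_2}$ in $F$. *The step moves to a different time, but it occurs at the same gap and has the same height.* This holds for any probe strength and any unlocking mechanism in Eq. (2).

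The remaining dependence comes from the frequency prefactors in $F$ and $P_0$. For an 8 MHz scan near 1.33 GHz it is 0.6% in the slow beat limit derived below, and 1.2% in the opposite limit of a fast beat.

The estimates of 12% and 15% in Ref. [4] were made with the AFMR fixed at 1.36 GHz. They compare ILMs at different gaps, whereas the measured steps all occur at $\Delta_u$.

### C. Step height for a slow beat

Let $\gamma/\Delta\to0$ with $s$, $\delta/\gamma$ and $r<1$ fixed, so that $\delta\ll W$. Write $1+re^{i\tau}=\rho e^{i\alpha}$. Appendix C proves the following.

For $s<1-r$ the ILM has an attracting locked motion. Its phase lies within $O(\sqrt{\gamma/\Delta})$ of $\theta_0=\alpha+\arccos(s/\rho)$, that is,

$$
e^{i\theta_0}=\frac{s+i\sqrt{\rho^2-s^2}}{1+re^{-i\tau}} . \tag{10}
$$

For $s>1-r$ no locked motion exists. Hence $\Delta_u=(1-r)^2(\pi F/\gamma)^2$.

As $s$ rises to $1-r$, the numerator of Eq. (10) becomes $1-r+2i\sqrt r\,|\cos(\tau/2)|$. Expand the denominator in a geometric series and use

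$$
|\cos(\tau/2)|=\frac2\pi\sum_j\frac{(-1)^je^{ij\tau}}{1-4j^2}.
$$

The coefficient of $e^{-i\tau}$ is

$$
\begin{aligned}
C_{-1}&=-r(1-r)+\frac{4i\sqrt r}{\pi}\sum_{n\ge0}\frac{r^n}{4(n-1)^2-1}\\
&=-r(1-r)+\frac{2i\sqrt r}{\pi}\Big[\frac23-r-(1-r)\sqrt r\,\operatorname{artanh}\sqrt r\Big].
\end{aligned} \tag{11}
$$

The gap, the linewidth and the offset have all dropped out. In terms of the driver and probe powers $P_2$ and $P_3$, the step for small $r$ is

$$
\sqrt P\simeq\frac4{3\pi}\sqrt{P_0}\,\Big(\frac{P_3}{P_2}\Big)^{1/4}. \tag{12}
$$

At the experimental value $r=1/8$, Eq. (11) gives $|C_{-1}|=0.146$ and Eq. (12) gives 0.150. The step is not linear in the probe field, so it cannot be described by a third order susceptibility.

### D. Step height for a weak probe at any offset

Eliminating $\eta$ from Eqs. (4), and dropping relative corrections of order $\dot\theta/\Delta$, gives

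$$
\ddot\theta+\gamma\dot\theta=W^2[\cos\theta+r\cos(\theta-\tau)-s].
$$

For $\gamma/\Delta\ll r\ll1$ put $s=1-r\nu$ and $\theta=-\sqrt r\,v(\tau)$. Up to terms of order $\sqrt r$,

$$
-\lambda v''-\beta v'+\tfrac12v^2=\nu+\cos\tau,\qquad \lambda=\frac{\delta^2}{W^2\sqrt r},\qquad \beta=\frac{\gamma\delta}{W^2\sqrt r}. \tag{13}
$$

This is the inertial version of the modulated saddle-node equation.[12] The emission is

$$
\sqrt P=\sqrt{P_0}\,\sqrt r\,\Phi,\qquad \Phi=|\langle ve^{i\tau}\rangle|, \tag{14}
$$

where the brackets denote a time average.

*1. Scaling with the two powers*

However the ILM is lost within Eq. (13), $\Phi$ at that point depends only on $\lambda$ and $\beta$. Near threshold $W^2=2(\pi F)^2/\gamma$, so both parameters vary as $(P_2^3P_3)^{-1/4}$. The step is therefore $(P_3/P_2)^{1/4}$ times a function of $P_2^3P_3$. Its local exponents $a_i=\partial\ln\sqrt P/\partial\ln P_i$ obey

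$$
a_2=3a_3-1 . \tag{15}
$$

A step that is insensitive to the driver power must be sublinear in the probe field, with $a_3$ near $1/3$.

*2. The last locked state*

At fixed $\lambda$ the damping is a small correction, since $\beta^2\simeq\lambda\gamma/(2\Delta\sqrt r)$. For $\beta=0$ and every $\lambda>0$, Appendix D proves three statements.

*i.* There is a threshold $\nu_*$ below which Eq. (13) has no bounded solution. As $\nu\downarrow\nu_*$ every bounded solution, periodic or not, approaches one periodic solution $v_*$ in mean square. The last emission $\Phi_*(\lambda)$ is therefore independent of the history of the ILM.

*ii.* This emission satisfies

$$
\tfrac14\le\Phi_*\le\tfrac34\quad(0<\lambda\le1),\qquad \lim_{\lambda\to0}\Phi_*=\frac4{3\pi},\qquad |2\lambda\Phi_*-1|\le\frac1{\lambda^2}. \tag{16}
$$

*iii.* A linearly stable branch ends at $v_*$. Along it $\Phi-\Phi_*$ is positive and proportional to $\sqrt{\nu-\nu_*}$, so the emission rolls off before the step.

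For large $\lambda$, Eq. (16) gives $|C_{-1}|\simeq rW^2/2\delta^2\propto H_3\sqrt\Delta$. This is proportional to $\int|\psi|^2dX$, and reproduces the sum of squared transverse components used as the step measure in Ref. [4]. That measure is thus the fast beat limit. For $\lambda\le1$ the response saturates, and $\Phi_*$ stays within a factor of three however small $\lambda$ becomes.

## IV. Discussion

### A. Comparison with the measured steps

The two cases of Ref. [4] are evaluated in Table I. The sample volume and fill fractions quoted there give $3.8\times10^{-15}$ m³ for a slab one unit cell thick. Multiplying by the sublattice magnetization $M_0=1.78\times10^4$ A/m gives $m_L=6.8\times10^{-11}$ A m². With $k=180$ m⁻¹ and $R=50\ \Omega$ we find $\sqrt{P_0}=0.93$ nW$^{1/2}$.

We use $H_c=2.5\times10^5$ A/m, which reproduces the quoted susceptibility $2M_0/H_c=0.14$. The conversion printed in Eq. (B7) of Ref. [4] is too small by $2\pi$.

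Both cases have $\lambda\approx0.5$, in the saturated range. The threshold condition implies $\gamma/2\pi\approx2.3$ MHz, so that $\gamma/\Delta<0.1$ and $\beta\approx0.2$.

*i.* Frequency: The calculated change of about 1% is within the observed limits of 4% and 3%.

*ii.* Power: In Fig. 9(a) of Ref. [4] the power doubles from 52.5 to 105 mW. With $H_2=20$ A/m at 77.6 mW, $r$ falls from 0.152 to 0.107, and Eq. (11) gives $|C_{-1}|=0.160$ and 0.136. This variation of ±8% replaces the factor of two in the third order formula.

*iii.* Shape: Wrubel *et al.*[5] saw the emission roll off just before an ILM was lost. This is the behavior of the branch ending at $v_*$. Its signal, $C_{-1}=-i\sqrt r\,\Phi_*$, is also in phase with that of the uniform background, $-2iF^3r/\Delta^4$, so losing the ILM lowers the total. Both features favor this branch over that of Eq. (10), on which the emission rises toward threshold. The two heights coincide for small $r$ and $\lambda$.

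*iv.* Equal heights: ILMs in regions with different local AFMR frequencies unlock at different times, but at the same local gap. Their steps are equal without any coupling between them.

*v.* Magnitude: Equation (11) gives about half the measured step, and the upper bound in Eq. (16) is just below it. Agreement on the absolute scale is therefore only to a factor of about two.

### B. Size and energy of an ILM

Since $\mathcal M$ does not depend on $\ell$, a saturated step does not measure the size of the ILM. The measured steps are about 30% of the largest signal that one ILM of any length can emit, so they do not call for an unusually long one.

Equation (9) gives 11 to 12 cells, much closer to the simulated value of 7 cells[4] than the earlier estimates. It also fixes the product $E\ell$ at $1.1\times10^{-11}$ J. The pairs inferred in Ref. [4] exceed this by factors of five to seven.

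### C. Limits of the calculation

Equations (2) and (13) are leading terms of asymptotic expansions, and the experimental values of $r$ and $\beta$ are only moderately small. At $\lambda\approx0.5$ we have not proved that an ILM always reaches $v_*$. It could be lost earlier, in which case Sec. III B and Eq. (15) still apply but Eq. (16) need not.

The model omits spin variations within a layer. It also omits the dipolar shift between the AFMR and the band edge for waves along $c$. That shift would increase $\Delta$ and reduce $\ell$ and $\lambda$, leaving the form of Eq. (11) unchanged.

The fitted factor $\alpha=31$ of Ref. [4] is not used, because Eq. (1) is already biaxial. We have not reconciled our absolute scale with the uniform mode emission from which that factor was obtained.

The regular timing of the steps and their grouping into families are not explained. The driver interruption experiments[4] are not treated. Neither are the power modulation experiments,[5] in which the step grew with power.

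## V. Summary and Conclusions

A locked ILM in this antiferromagnet radiates as a moment of fixed magnitude whose phase is rocked by the probe. The emission step records that motion at the unlocking threshold. Its height is independent of the driver frequency, and its weak power dependence follows from saturation of the phase response. The classical spin model thus accounts for both observations with an ILM of ordinary size.

Two predictions can be tested without an absolute calibration. The first is the exponent relation (15). The second follows from Eq. (10): for a slow beat and small $r$, each step should also appear at $3f_2-2f_3$, with one fifth of the height seen at $2f_2-f_3$.

## Appendix A: Envelope equation for the biaxial chain

The reduction of an antiferromagnetic chain to a sine-Gordon equation is standard.[13] We repeat it to fix the coefficients. Put

$$
s_n^c=m_n,\qquad s_n^a+is_n^b=(-1)^n\sqrt{1-m_n^2}\,e^{i\varphi_n},
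$$

and let $x$ be the layer index. Since $m^2\sim(H_b/H_c)\varphi^2$, to leading order

$$
\mathcal E=\int\Big[\tfrac12H_cm^2+\tfrac14H_E'\varphi_x^2+\tfrac12H_b\sin^2\varphi-hm\Big]dx .
$$

The torque equations are $\dot\varphi=\Gamma\,\delta\mathcal E/\delta m$ and $\dot m=-\Gamma\,\delta\mathcal E/\delta\varphi$. With damping added they give $m=(\dot\varphi/\Gamma+h)/H_c$ and

$$
\ddot\varphi+\gamma\dot\varphi-v_s^2\varphi_{xx}+\tfrac12\omega_0^2\sin2\varphi=-\Gamma\dot h,\qquad v_s^2=\tfrac12\Gamma^2H_E'H_c . \tag{A1}
$$

Substitute $\varphi=\mathrm{Re}(Ae^{-i\omega_2t})$ with $A$ small and slowly varying. The terms at the driver frequency give

$$
A_t=i\Big(\frac{v_s^2}{2\omega_2}A_{xx}+\frac{\omega_2}4|A|^2A-\Delta A\Big)-\frac\gamma2A-\frac{\Gamma H_2}2(1+re^{i\tau}). \tag{A2}
$$

Setting $\psi=-A\sqrt{\omega_2/8}$ and $X=x\sqrt{2\omega_2}/v_s$ gives Eq. (2).

Apart from the linear term $h/H_c$, the amplitude of $m$ is $-i\omega_2A/\Gamma H_c$. Integrating it over $x$ gives Eq. (3). For $\eta=\sqrt\Delta$ the profile is $\mathrm{sech}(x/\ell)$, with $\ell=v_s/\sqrt{2\omega_2\Delta}$. Its effective length is $2\ell$ layers, or $\ell$ cells. The energy is $\tfrac12\mu_0m_LH_c\int|\omega_2A/\Gamma H_c|^2dx$, which gives Eq. (9).

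## Appendix B: Validity of the amplitude and phase equations at long times

Take units with $\Delta=1$ and let $\gamma\to0$, with $F=O(\gamma)$ and $\delta=O(\gamma^{1/2})$. Write $\mathcal F=F(1+re^{i\tau})$.

Equation (2) has a uniform periodic solution $b(\tau)$ which, together with its $\tau$ derivatives, is $O(\gamma)$. Indeed, the linear solution has this size, and iterating the cubic term is a contraction because the inverse of the linear operator has norm at most $2/\gamma$.

Let $u=\psi-b$ be even in $X$. With $\nabla=\delta/\delta\bar u$,

$$
u_t=-i\nabla(\mathcal H+V)-\tfrac12\gamma u,\qquad \mathcal H=\int\big(|u_X|^2+|u|^2-|u|^4\big)dX,
$$

$$
V=-\int\big[4|u|^2\,\mathrm{Re}(\bar bu)+4|b|^2|u|^2+2\,\mathrm{Re}(\bar b^2u^2)\big]dX .
$$

We use the following known properties of the Bäcklund transformation that adds a soliton to a small field $w$. Near the soliton, $(w,\eta,\theta)\mapsto u$ is a smooth invertible map in the Sobolev space $H^1$.[14] It gives the soliton at $w=0$, it is canonical with $(2\eta,\theta)$ a conjugate pair,[15] and

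$$
\mathcal H(u)=\mathcal H(w)+2\eta-\tfrac23\eta^3 .
$$

The damping flow $\dot u=-\gamma u/2$ contracts the symplectic form at rate $\gamma$. So does the flow $\dot w=-\gamma w/2$, $\dot\eta=-\gamma\eta$, $\dot\theta=0$. Their difference is therefore Hamiltonian, with a generator $\gamma S$. We may take $S=0$ at $w=0$, since $\mathrm{Im}\int\bar u\,du\,dX=2\eta\,d\theta$ there. With $\mathcal G=V+\gamma S=O(\gamma)$, the exact equations are

$$
w_t=-i\nabla(\mathcal H+\mathcal G)-\tfrac12\gamma w,\qquad \dot\eta=-\gamma\eta+\tfrac12\mathcal G_\theta,\qquad \dot\theta=\eta^2-1-\tfrac12\mathcal G_\eta . \tag{B1}
$$

While the ILM is locked, $\eta^2-1=O(\gamma^{1/2})$. Put $\Lambda=1-\partial_X^2$ and $D=(\eta^2-1)\partial_\theta+\delta\,\partial_\tau$, and define

$$
w_1=-\Lambda^{-1}\nabla\mathcal G|_{w=0}=O(\gamma),\qquad w_2=i\Lambda^{-1}Dw_1=O(\gamma^{3/2}).
$$

Then $\dot w_1=Dw_1+O(\gamma^2)$ and $\dot w_2=O(\gamma^2)$. Hence $w_1+w_2$ satisfies the first of Eqs. (B1) up to $O(\gamma^2)$ in $H^1$.

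Let $\zeta=w-w_1-w_2$. Let $Q(\zeta)$ be the Taylor remainder of $\mathcal H+\mathcal G$ about $w_1+w_2$ beyond first order. For small $\zeta$ we have $Q\simeq\|\zeta\|_{H^1}^2$ and

$$
\zeta_t=-i\nabla Q-\tfrac12\gamma\zeta+O(\gamma^2).
$$

The first term conserves $Q$, and the explicit time derivative of $Q$ is $O(\gamma^{3/2})Q$. Thus

$$
\dot Q\le-\tfrac12\gamma Q+C\gamma^2\sqrt Q .
$$

If $w=O(\gamma)$ initially, it remains so for as long as the ILM is locked.

Now $\mathcal G=-2\pi\eta^2\,\mathrm{Re}B+O(\gamma^2)$, where $B=be^{-i\theta}$, and the same estimate holds for its $\eta$ and $\theta$ derivatives. Equations (B1) become

$$
\dot\eta=-\gamma\eta-\pi\eta^2\,\mathrm{Im}B+O(\gamma^2),\qquad \dot\theta=\eta^2-1+2\pi\eta\,\mathrm{Re}B+O(\gamma^2).
$$

Also $\dot B=-i\eta^2B+\mathcal Fe^{-i\theta}+O(\gamma^2)$. The shifted amplitude $\eta+\pi\,\mathrm{Re}B$ therefore obeys Eqs. (4), with errors $O(\gamma^2)$.

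Finally let $I=\int u\,dX-\pi e^{i\theta}$, for initial data with a finite moment. Integrate the equation for $u$ over $X$ and use $2\int|u|^2u\,dX=\pi\eta^2e^{i\theta}+O(\gamma)$. This gives

$$
\dot I=-(i+\gamma/2)I+O(\gamma)+O(\gamma^2)|I| .
$$

Hence $I$ is bounded, and $\langle Ie^{-ij\tau}\rangle=O(\gamma)$ for each fixed $j$. This justifies Eq. (8).

## Appendix C: Locked motion for a slow beat

Put $\epsilon=\sqrt{\gamma/\Delta}$, $\sigma=\gamma t$ and $\eta=\sqrt\Delta\,(1+\epsilon q)$. Including the errors found in Appendix B, Eqs. (4) read

$$
\theta_\sigma=\frac{2q}\epsilon+q^2+O(\epsilon^2),\qquad q_\sigma=-q+\frac G\epsilon+O(\epsilon),\qquad G=\frac\rho s\cos(\theta-\alpha)-1 . \tag{C1}
$$

Suppose $s>1-r$. On a fixed interval around $\tau=\pi$, $G$ is then below a negative constant for every $\theta$. For small $\epsilon$ this drives $q$ out of any fixed bounded range, so there is no locked motion.

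Suppose $s<1-r$. Then $G$ vanishes at $\theta_0$, where

$$
\kappa=-G_\theta=\sqrt{\rho^2-s^2}\,/s
$$

is smooth, periodic and positive. Set $\xi=\theta-\theta_0$ and $y=q-\tfrac12\epsilon\,d\theta_0/d\sigma$, and let

$$
U=-\int_0^\xi G(\theta_0+\xi')\,d\xi'=\tfrac12\kappa\xi^2+O(\xi^3).
$$

Equations (C1) become

$$
\xi_\sigma=2y/\epsilon+y^2+O(\epsilon),\qquad y_\sigma=-y-U_\xi/\epsilon+O(\epsilon).
$$

With $a=\kappa_\sigma/2\kappa$, define

$$
J=\kappa^{-1/2}\big[2U+2y^2+\epsilon(1+a)\xi y\big],
$$

which is positive definite near the origin. The terms of order $1/\epsilon$ cancel in $J_\sigma$. The quadratic terms that remain are

$$
\kappa^{-1/2}\big[a\kappa\xi^2-(4+2a)y^2+(1+a)(2y^2-\kappa\xi^2)\big]=-\kappa^{-1/2}(\kappa\xi^2+2y^2).
$$

All other terms are $O(J^{3/2}+\epsilon J^{1/2})$. In a neighborhood independent of $\epsilon$, therefore,

$$
J_\sigma\le-\tfrac12J+C\epsilon\sqrt J .
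$$

Motions starting close enough to the origin stay locked, so Appendix B continues to apply. They end with $\xi=O(\epsilon)$, which proves Eq. (10).

## Appendix D: The last locked state

We consider

$$
-\lambda v''+\tfrac12v^2=\nu+\cos\tau . \tag{D1}
$$

The existence of a threshold and the stability near it are familiar from Ambrosetti–Prodi theory.[16] Short proofs are included because the emission bounds use them.

**Threshold.** Suppose a periodic function $\tilde v$ satisfies $-\lambda\tilde v''+\tilde v^2/2\le\nu+\cos\tau$. A large constant satisfies the opposite inequality, so monotone iteration gives a maximal periodic solution $v\ge\tilde v$. By maximality it is even.

The lowest eigenvalue of $L=-\lambda\partial_\tau^2+v$ is nonnegative. Otherwise, adding a small multiple of the positive eigenfunction would give a new $\tilde v$ above $v$.

Let $\nu_*$ be the infimum of the values of $\nu$ with periodic solutions. Averaging Eq. (D1) gives $\langle v^2\rangle=2\nu$, and hence $\langle|\lambda v''|\rangle\le2\nu+1$. By compactness there is a solution at $\nu_*$. Call the maximal one $v_*$.

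Its lowest eigenvalue is zero, since a positive one would allow continuation below $\nu_*$. From now on $L$ is taken at $v_*$, so that $L\ge0$ and $Lz=0$ with $z>0$. The trial functions $\tilde v=0$, $\lambda^{-1}\cos\tau$ and $1-\lambda+\cos\tau$ give

$$
0\le2\nu_*\le\min\{2,\ \lambda^{-2},\ 1+(1-\lambda)^2\}. \tag{D2}
$$

**Uniqueness.** For any bounded solution, $d=v-v_*$ obeys $Ld+d^2/2=\nu-\nu_*$. Multiply by $z$ and average over a long time. The boundary terms vanish because $d$ and $d'$ are bounded, leaving

$$
\langle z(v-v_*)^2\rangle=2(\nu-\nu_*)\langle z\rangle . \tag{D3}
$$

This proves statement *i*.

**Lower bound.** Write $v=v_*$ and $p=-v'$. Differentiating Eq. (D1) gives $Lp=\sin\tau$, so

$$
\Phi_*=\langle v\cos\tau\rangle=\langle pLp\rangle\ge0 .
$$

The Cauchy–Schwarz inequality for $L\ge0$ gives

$$
\tfrac14=\langle\sin\tau\,Lp\rangle^2\le\Phi_*\,(\lambda/2+Y),\qquad Y=\langle v\sin^2\tau\rangle .
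$$

Let $v_2=\langle v\cos2\tau\rangle$. If $v_2\ge0$, then $Y\le\langle v\rangle/2\le\sqrt{\nu_*/2}$. If $v_2<0$, multiplying Eq. (D1) by $\sin^2\tau$ gives

$$
\langle v^2\sin^2\tau\rangle=\nu_*+4\lambda v_2<\nu_*,
$$

and again $Y\le\sqrt{\nu_*/2}$. Thus

$$
\Phi_*\ge\frac1{2(\lambda+\sqrt{2\nu_*})}. \tag{D4}
$$

By Eq. (D2) this is at least $1/4$ for $\lambda\le1$.

**Upper bound.** Testing $L\ge0$ on $\sin^2(\tau/2)$ gives $\langle v\sin^4(\tau/2)\rangle\ge-\lambda/8$. Since $\cos\tau=\cos^4(\tau/2)-\sin^4(\tau/2)$ and $\langle\cos^8(\tau/2)\rangle=35/128$,

$$
\Phi_*\le\sqrt{\tfrac{35}{128}\big[1+(1-\lambda)^2\big]}+\frac\lambda8 . \tag{D5}
$$

The right side is convex, and is below $3/4$ at both $\lambda=0$ and $\lambda=1$.

**Large $\lambda$.** The first harmonic of Eq. (D1) is $2\lambda\Phi_*+\langle v^2\cos\tau\rangle=1$. Hence $|2\lambda\Phi_*-1|\le2\nu_*\le\lambda^{-2}$.

**Small $\lambda$.** For a smooth positive weight $g$ of mean one, Eq. (D1) gives

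$$
\nu_*\ge-\langle g\cos\tau\rangle-\lambda\sqrt{2\langle g''^2\rangle}.
$$

Letting $\lambda\to0$ and then concentrating $g$ at $\pi$ shows that $\nu_*\to1$.

The operator $L$ is positive definite on odd functions, so the maximum principle gives $p\ge0$ on $(0,\pi)$. Since $\langle vz\rangle=0$, it follows that $v(\pm\pi)\le0$.

On $(-\pi,\pi)$ the function $v_0=2\cos(\tau/2)$ satisfies $-\lambda v_0''+v_0^2/2\ge\nu_*+\cos\tau$. The difference $v-v_0$ therefore has no positive maximum, and $v\le v_0$.

Let $v_-=\max(-v,0)$. Multiply Eq. (D1) by $v_-$ and use $\lambda\langle v_-'^2\rangle\ge\langle v_-^3\rangle$, which follows from $L\ge0$. This gives

$$
\langle v_-^3\rangle\le2(1-\nu_*)\langle v_-\rangle,
$$

so $v_-\to0$ in mean square. Because $v\le v_0$ and $\langle v^2\rangle\to2=\langle v_0^2\rangle$, we obtain $v\to v_0$ in mean square. Thus $\Phi_*\to\langle v_0\cos\tau\rangle=4/3\pi$, which completes Eq. (16).

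**Roll-off.** The zero eigenvalue is simple. Nearby periodic solutions therefore form a curve

$$
v=v_*+\chi z+O(\chi^2),\qquad \nu-\nu_*=\frac{\langle z^3\rangle}{2\langle z\rangle}\chi^2+O(\chi^3).
$$

Their lowest eigenvalue is $\chi\langle z^3\rangle/\langle z^2\rangle+O(\chi^2)$. For small negative $\chi$, zero lies inside the first stability band of the Hill equation. The solution is then linearly stable, and sufficiently weak damping makes it attracting.

Multiplying Eq. (D1) for $v_*$ by $z$ gives

$$
\langle z\cos\tau\rangle=-\nu_*\langle z\rangle-\tfrac12\langle zv_*^2\rangle<0 .
$$

Hence $\Phi-\Phi_*\simeq\chi\langle z\cos\tau\rangle$ is positive on the stable branch, which proves statement *iii*.

## References

1. A. J. Sievers and S. Takeno, Phys. Rev. Lett. **61**, 970 (1988).
2. R. Lai and A. J. Sievers, Phys. Rep. **314**, 147 (1999).
3. M. Sato and A. J. Sievers, Nature **432**, 486 (2004).
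4. M. Sato and A. J. Sievers, Phys. Rev. B **71**, 214306 (2005).
5. J. P. Wrubel, M. Sato, and A. J. Sievers, Phys. Rev. Lett. **95**, 264101 (2005).
6. D. J. Kaup and A. C. Newell, Proc. R. Soc. London A **361**, 413 (1978).
7. I. V. Barashenkov and E. V. Zemlyanaya, Physica D **132**, 363 (1999).
8. T. Herr *et al.*, Nat. Photonics **8**, 145 (2014).
9. H. Guo *et al.*, Nat. Phys. **13**, 94 (2017).
10. L. Bengel and B. de Rijk, arXiv:2608.14077.
11. For the divergence of the linear gain at a switching point, see B. Yurke and E. Buks, J. Lightwave Technol. **24**, 5054 (2006).
12. M. I. Dykman, B. Golding, and D. Ryvkine, Phys. Rev. Lett. **92**, 080602 (2004).
13. H. J. Mikeska, J. Phys. C **13**, 2913 (1980).
14. H. Koch and D. Tataru, arXiv:2008.13352.
15. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987), Part I.
16. C. Fabry, J. Mawhin, and M. N. Nkashama, Bull. London Math. Soc. **18**, 173 (1986); R. Ortega, Differential Integral Equations **3**, 275 (1990).

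TABLE I. Step height, length and energy for the two cases in Table I of Ref. [4]. Both have $H_3=2.5$ A/m and $\delta/2\pi=5$ MHz. The gap is measured from 1.36 GHz, as in that work.

| | Case 1 | Case 2 |
|---|---|---|
| $H_2$ [A/m] | 19 | 20 |
| $\Delta/2\pi$ [MHz] | 25 | 30 |
| $\lambda$ | 0.51 | 0.45 |
| Step, Eq. (11) [nW$^{1/2}$] | 0.139 | 0.135 |
| Step, bounds (16) [nW$^{1/2}$] | 0.08–0.25 | 0.08–0.25 |
| Step, measured[4] [nW$^{1/2}$] | 0.30 | 0.26 |
| Length, Eq. (9) [cells] | 12 | 11 |
| Length, Ref. [4] [cells] | 54 | 42 |
| Energy, Eq. (9) [$10^{-12}$ J] | 0.91 | 0.99 |
| Energy, Ref. [4] [$10^{-12}$ J] | 1.5 | 1.3 |
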